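\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\LL{\mathcal L}
\def\X{\mathcal X}
\def\TT{\mathcal T}
\def\e{\varepsilon}
\def\ca{\mathsf a}
\def\cb{\mathsf b}

\begin{document}

\title[Finite time bubbling]{Finite time bubbling for the critical heat flow of mixed local and nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gradient flow of the Brezis--Nirenberg functional of $-\Delta+(-\Delta)^s$. The fractional term has lower order, but it turns the infinite time concentration of the classical flow into a finite time singularity.

If $s>n/(2n-2)$, all global solutions are bounded, in every smooth bounded domain. In star-shaped domains, and for small values of the parameter, every threshold solution has a type II blow-up.

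For $n\ge7$ and every $s\in(0,1)$, we classify the blow-up of radial solutions that are bounded in the energy space. They form towers of bubbles of one sign, with universal rates, and towers of every height occur for nonnegative solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the loss of compactness in the critical problem
\begin{equation}\label{ell}
\LL u=\lambda u+|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega .
\end{equation}
Here $\LL=-\Delta+(-\Delta)^s$ with $s\in(0,1)$, $\Omega\subset\R^n$ is a smooth bounded domain, $n\ge3$, and $p=2^*-1=\frac{n+2}{n-2}$.

Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV} showed that the best Sobolev constant for $\LL$ is the classical one, and that no function attains it, not even in $\R^n$. In the spirit of \cite{BN}, they found positive solutions of \eqref{ell} for $\lambda$ in a left neighborhood of the first eigenvalue $\lambda_1$ of $\LL$, and excluded them for $\lambda\le0$ in star-shaped domains. The novelty with respect to \cite{BN} is that a bubble of size $\mu$ carries an additional energy, typically of order $\mu^{2-2s}$, so that it gains by shrinking.

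To see what this does to the variational problem, we follow the gradient flow
\begin{equation}\label{flow}
u_t+\LL u=\lambda u+|u|^{p-1}u\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ outside }\Omega .
\end{equation}
Initial data are bounded and have finite energy, and $T$ is the maximal time of existence. If $T<\infty$, the blow-up is of \emph{type I} when $(T-t)^{\frac{n-2}4}\|u(t)\|_\infty$ is bounded, and of \emph{type II} otherwise.

Let us recall what happens for the Laplacian with $\lambda=0$. In a ball, the radially decreasing solutions on the threshold between decay and blow-up are global and unbounded \cite{NST,GV}. For $n\ge5$, every smooth bounded domain carries positive solutions that bubble as $t\to\infty$ \cite{CDM}. In $\R^n$ with $n\ge7$ there is no type II blow-up: see \cite{WW} for nonnegative solutions and \cite{MTZ} for the general case. In the same dimensions, the radial solutions that are bounded in the energy space are global and resolve into towers of bubbles with alternating signs \cite{KM,Ar}; such towers were constructed in \cite{DMW}.

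For $\LL$, the Fujita exponent and the blow-up of large data are studied in \cite{BPV,BPV2,DF}, and \cite{DF} obtains the type I rate for small powers. We are not aware of earlier results on concentration for \eqref{flow}. It turns out that the classical picture is reversed. Our first result needs no assumption on sign, symmetry or energy.

\begin{theorem}\label{thmA}
Let $s>\frac n{2(n-1)}$ and $\lambda\in\R$. Then every global solution of \eqref{flow} is bounded in $\Omega\times(0,\infty)$, and its $L^\infty$-distance from the set of solutions of \eqref{ell} tends to zero as $t\to\infty$.
\end{theorem}

Now let $\lambda<\lambda_1$, and let $\varphi\not\equiv0$ be an initial datum. The solution starting from $\alpha\varphi$ decays to zero for small $\alpha>0$ and blows up for large $\alpha$. We call \emph{threshold solution} the one given by the first $\alpha>0$ for which it does not decay. We denote by $\lambda_{1,s}$ the first Dirichlet eigenvalue of $(-\Delta)^s$.

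\begin{theorem}\label{thmB}
Let $s>\frac n{2(n-1)}$ and $\lambda<\lambda_1$. Every threshold solution satisfies one of the following.
\begin{enumerate}
\item It is global and approaches the set of nontrivial solutions of \eqref{ell}.
\item It blows up at a finite time $T$, its energy stays nonnegative, and $(T-t)^{\frac{n-2}4}\|u(t)\|_\infty\to\infty$ as $t\to T$.
\end{enumerate}
If $\Omega$ is star-shaped and $\lambda<(1-s)\lambda_{1,s}$, then \textup{(2)} always holds.
\end{theorem}

In particular, positive solutions with type II blow-up exist in every dimension $n\ge3$.

In the radial case we can describe the singularity completely, for every $s$. Set
\[
\nu=\tfrac{n-2}2,\quad \sigma=2-2s,\quad U(x)=\frac{(n(n-2))^{\nu/2}}{(1+|x|^2)^{\nu}},\quad Z=\nu U+x\cdot\nabla U,
\]
and write $V_\mu(x)=\mu^{-\nu}V(x/\mu)$ for any function $V$. With $\omega=|\mathbb S^{n-1}|$ and $[\,\cdot\,]_s$ the Gagliardo seminorm, define for $n\ge7$
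\[
\ca=\frac{(1-s)[U]_s^2}{\|Z\|_2^2},\quad \cb=\frac{2\nu^2\omega\,U(0)^2}{\|Z\|_2^2},\quad c_*=\Big(\frac\ca\cb\Big)^{\frac1{\nu-\sigma}},\quad \beta=\frac{\nu}{\nu-\sigma}=\frac{n-2}{n-6+4s}.
\]

\begin{theorem}\label{thmC}
Let $n\ge7$, $s\in(0,1)$, $\lambda\in\R$, and let $\Omega$ be a ball centered at $0$. Let $u$ be a radial solution of \eqref{flow} with $\sup_{t<T}\|\nabla u(t)\|_2<\infty$.
\begin{enumerate}
\item If $T=\infty$, the conclusions of Theorem \ref{thmA} hold.
\item If $T<\infty$, there are an integer $k\ge1$, a sign $\pm$ and $u^*\in H_0^1(\Omega)$ such that
\[
\sup_x|x|^\nu\Big|u(x,t)-u^*(x)\mp\sum_{j=1}^kU_{\ell_j(t)}(x)\Big|\to0\qquad\text{as }t\to T,
\]
where $\ell_1(t)=(2s\ca(T-t))^{\frac1{2s}}$ and $\ell_j=c_*\ell_{j-1}^{\,\beta}$. Moreover
\[
\|u(t)\|_\infty\sim U(0)\,\ell_k(t)^{-\nu}=C(n,s,k)\,(T-t)^{-\frac{n-2}{4s}\beta^{k-1}}.
\]
\end{enumerate}
\end{theorem}

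The rates, constants included, do not depend on the datum, on $\lambda$ or on the ball. All of them occur.

\begin{theorem}\label{thmD}
Let $n$, $s$, $\lambda$, $\Omega$ be as in Theorem \ref{thmC}. For every $k\ge1$ there is a nonnegative radial datum in $C_0^\infty(\Omega)$ whose solution blows up as in Theorem \ref{thmC}\textup{(2)}, with exactly $k$ bubbles.
\end{theorem}

The mechanism is as follows. For bubbles of one sign, the scales $\mu_1\gg\dots\gg\mu_k$ essentially obey
\[
\mu_1\dot\mu_1=-\ca\mu_1^{\sigma},\qquad \mu_j\dot\mu_j=-\ca\mu_j^\sigma+\cb(\mu_j/\mu_{j-1})^\nu .
\]
The nonlocal energy collapses the outer bubble in finite time. Each inner bubble is held, in unstable equilibrium, by the attraction of the previous one.

Theorem \ref{thmA} rests on an elliptic estimate. Its proof adapts the ``safe annulus'' method of Devillanova and Solimini \cite{DS}, which was brought to $\LL$ in \cite{BBD}. In \cite{BBD} the nonlocal term in the Pohozaev identity is an obstacle. Here it is the source of compactness, and it is strong enough to absorb the forcing $u_t$, which is controlled only in $L^2$. For Theorem \ref{thmC} we follow \cite{CMR,KM} in using the dissipation to control the errors in the modulation equations. In place of the modified profiles of \cite{KM}, we estimate the solution at each fixed time through an ordinary differential equation. Theorem \ref{thmD} is proved by topological shooting; compare \cite{JK}.

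We do not claim that the restriction on $s$ in Theorems \ref{thmA} and \ref{thmB} is optimal. We also leave open the classification of the rates for nonradial solutions and for $n\le6$.

\subsection{Plan of the paper}
Section \ref{sec2} fixes the setting. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec3}, and Theorems \ref{thmC} and \ref{thmD} in Section \ref{sec4}.

\section{The functional setting}\label{sec2}

We write $f(u)=|u|^{p-1}u$ and $A=(-\Delta)^s$, normalized by
\[
Au(x)=2\,\mathrm{p.v.}\!\int\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad \int uAu=[u]_s^2 .
\]
Let $\X$ be $H_0^1(\Omega)$, with functions extended by zero, endowed with the equivalent norm $\rho(u)=(\|\nabla u\|_2^2+[u]_s^2)^{1/2}$. The energy is
\[
J(u)=\tfrac12\rho(u)^2-\tfrac\lambda2\|u\|_2^2-\tfrac1{2^*}\|u\|_{2^*}^{2^*}.
\]

Since $\rho^2$ is a Dirichlet form that satisfies the Sobolev inequality, $e^{-t\LL}$ is a positive contraction on each $L^q(\Omega)$, and by \cite[Chapter 2]{Da}
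\begin{equation}\label{smooth}
\|e^{-t\LL}\|_{L^q\to L^r}\le Ct^{-\frac n2(\frac1q-\frac1r)},\qquad 1\le q\le r\le\infty .
\end{equation}
The standard local theory \cite[Section 15]{QS} therefore applies. Each datum in $\X\cap L^\infty$ gives a unique maximal solution. It is continuous with values in $\X$, it depends continuously on the datum in $\X\cap L^\infty$, and it inherits nonnegativity and radial symmetry. If $T<\infty$, then $\|u(t)\|_\infty\to\infty$. We also have:
\begin{itemize}
\item[(L)] If $q>2^*$ and $\|u(t_0)\|_q\le M$, there are $\tau,C>0$, depending on $M$ and $q$ but not on $u$, such that $T>t_0+\tau$ and $\|u(t_0+t)\|_\infty\le Ct^{-n/(2q)}$ for $0<t\le\tau$.
\end{itemize}
If $\|u\|_\infty\le M$ on $[t-\tau,t]$ and $M\ge1$, Duhamel's formula gives
\begin{equation}\label{duh}
\|u(t)\|_\infty\le\|e^{-\tau\LL}u(t-\tau)\|_\infty+C\tau M^p .
\end{equation}

Along the flow,
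\[
\frac d{dt}J(u)=-\|u_t\|_2^2,\qquad \frac12\frac d{dt}\|u\|_2^2=-2J(u)+\frac2n\|u\|_{2^*}^{2^*}.
\]
As $\|u\|_{2^*}\ge c\|u\|_2$, the second identity forces blow-up if $J<0$ or if $\|u\|_2$ is too large. Hence a global solution is bounded in $L^2$ and satisfies
\begin{equation}\label{glob}
J(u(t))\ge0,\qquad \int_0^\infty\|u_t\|_2^2\,dt<\infty,\qquad \rho(u)^2\le C(1+\|u_t\|_2).
\end{equation}

If $\chi$ is a cutoff with $|D^i\chi|\le CR^{-i}$ for $i\le2$, the commutator is
\begin{equation}\label{comm0}
[A,\chi]v(x)=2\,\mathrm{p.v.}\!\int\frac{(\chi(x)-\chi(y))\,v(y)}{|x-y|^{n+2s}}\,dy .
\end{equation}
Writing $v(y)=v(x)+(v(y)-v(x))$ and using Minkowski's inequality, we get
\begin{equation}\label{comm}
\|[A,\chi]v\|_2\le CR^{-2s}(\|v\|_2+R\|\nabla v\|_2).
\end{equation}
If $\LL u=f(u)+g$ in $\Omega$, then $w=\chi u$ solves $\LL w=f(w)+\chi g+h_\chi$, where
\begin{equation}\label{cut}
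h_\chi=(\chi-\chi^p)f(u)-2\nabla\chi\cdot\nabla u-u\Delta\chi+[A,\chi]u .
\end{equation}

The following Pohozaev inequality needs no boundary regularity of the solution. The argument by dilations is that of \cite{RS}.

\begin{lemma}\label{poho}
Let $w\in\X\cap L^\infty$ solve $\LL w=f(w)+h$ in $\Omega$, with $h\in L^2$. Suppose that the segments joining a point $x_0$ to the points of $\operatorname{supp}w$ lie in $\overline\Omega$. Then, with $\Lambda w=\nu w+(x-x_0)\cdot\nabla w$,
\[
(1-s)[w]_s^2\le-\int h\,\Lambda w .
\]
\end{lemma}

\begin{proof}
For $\tau>1$, the function $w^\tau(x)=\tau^\nu w(x_0+\tau(x-x_0))$ belongs to $\X$. Testing the equation with $w^\tau-w$ gives
\[
\int(f(w)+h)(w^\tau-w)\le\tfrac12\big(\rho(w^\tau)^2-\rho(w)^2\big)=\tfrac12(\tau^{-\sigma}-1)[w]_s^2 .
\]
Divide by $\tau-1$ and let $\tau\to1$. The difference quotients tend to $\Lambda w$ in $L^2$, and $\int f(w)\Lambda w=0$.
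\end{proof}

\begin{lemma}\label{soft}
\textup{(i)} A bounded global solution approaches in $L^\infty$ the set of solutions of \eqref{ell}.

\textup{(ii)} If $T<\infty$ and $J(u(t))$ is bounded below, then $(T-t)^{\nu/2}\|u(t)\|_\infty\to\infty$.
\end{lemma}

\begin{proof}
(i) The solution is bounded in $\X$. Given $t_m\to\infty$, by \eqref{glob} a subsequence of $u(t_m+\cdot)$ converges in $C([-1,0];L^2)$ to a function independent of time, which solves \eqref{ell}. By boundedness the convergence holds in every $L^q$ with $q<\infty$. By Duhamel's formula and \eqref{smooth}, it holds in $L^\infty$ at time $t_m$.

(ii) Note that $(p-1)\nu=2$. Suppose that $t_m\to T$ and $T-t_m\le CM_m^{1-p}$, where $M_m=\|u(t_m)\|_\infty$. Let $t_m'>t_m$ be the first time at which the norm equals $2M_m$, and let $\tau=\e M_m^{1-p}$ with $\e$ small. By \eqref{duh}, $t_m'-t_m>\tau$. Since $u_t\in L^2(\Omega\times(0,T))$,
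\[
\|u(t_m'-\tau)-u(t_m)\|_2=o\big(M_m^{(1-p)/2}\big).
\]
Then \eqref{smooth} and \eqref{duh} give $2M_m\le M_m+o(M_m)+C\e M_m$, which is false.
\end{proof}

\section{Global and threshold solutions}\label{sec3}

In this section $s>\frac n{2(n-1)}$, that is, $\sigma<\theta:=\frac{n-2}{n-1}$. Note that $\theta\ge\frac12$ and $2\nu(1-\theta)=\theta$. We can thus fix $\gamma<\min\{1,\nu\}$ and $\gamma'<\nu$ with
\begin{equation}\label{gam}
2\gamma\theta>\sigma,\qquad 2\gamma'(1-\theta)>\sigma .
\end{equation}
Define $q_0>2^*$ by $n/q_0=\nu-\gamma$.

\begin{proposition}\label{apriori}
For every $M$ there is $C$ such that $\|u\|_{q_0}\le C$ whenever $u\in\X\cap L^\infty$, $\rho(u)\le M$ and $\|\LL u-f(u)\|_{L^2(\Omega)}\le M$.
\end{proposition}

\begin{proof}
Let $u_m$ be a sequence of such functions and $g_m=\LL u_m-f(u_m)$. It suffices to show that a subsequence is bounded in $L^{q_0}$. We often omit the index $m$.

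\textsc{Step I: decomposition.} We may assume $u_m\rightharpoonup u_0$ in $\X$, and that $Au_m$ and $g_m$ converge in $H^{-1}$. By the Brezis--Lieb lemma, $v_m=u_m-u_0$ satisfies $\Delta v_m+f(v_m)\to0$ in $H^{-1}$. Struwe's theorem \cite{St} gives, along a subsequence,
\[
v_m=\sum_{j=1}^kW_j+o(1)\ \text{ in }L^{2^*},\qquad W_j=(V_j)_{\mu_j}(\cdot-x_j),
\]
with $k\ge0$, $x_j\in\Omega$ and $\mu_j\to0$. Each $V_j$ is a nontrivial finite energy solution of $-\Delta V=f(V)$ in $\R^n$, and it is the weak limit of the corresponding rescaling of $v_m$. By the Kelvin transform, $|V_j|\le C(1+|x|)^{2-n}$. We may assume that $\mu:=\mu_1$ is the largest scale and, after a translation, that $x_1=0$.

\textsc{Step II: splitting.} Let $\mathcal G=\LL^{-1}$. Newtonian potentials of nonnegative functions are supersolutions for $A$. By comparison, $0\le\mathcal GF\le C|x|^{2-n}*F$ for $F\ge0$. So $\mathcal G$ maps $L^r$ to $L^q$ when $\frac1r=\frac1q+\frac2n$ and $\frac n{n-2}<q<\infty$.

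Given $\e>0$, there is $K$ such that, for large $m$, $|u|\le K+\sum|W_j|+z$ with $z\ge0$ and $\|z\|_{2^*}\le\e$. Put $P=|u|^{p-1}\mathbf 1_{\{|u|\le2z\}}$. Then
\[
|u|\le\mathcal G(P|u|)+\mathcal GF_1+\mathcal GF_2,\qquad F_1=|g|+CK^p,\quad F_2=C\sum|W_j|^p .
\]
Since $\|P\|_{n/2}\le(2\e)^{p-1}$, for small $\e$ the operator $\phi\mapsto\mathcal G(P\phi)$ has norm at most $\frac12$ on $L^q$ for $n/q\in\{\nu-\gamma,\nu+\gamma,\nu+\gamma'\}$. Summing the Neumann series, we get $|u|\le\phi_1+\phi_2$ with
\[
\|\phi_1\|_{q_0}\le C,\qquad \|\phi_2\|_q\le C\mu^{n/q-\nu}\quad\text{for }n/q\in\{\nu+\gamma,\nu+\gamma'\}.
\]
If $k=0$, then $\phi_2=0$ and we are done. We assume $k\ge1$ and seek a contradiction. By H\"older's inequality, for all $r>0$,
\begin{equation}\label{morrey}
\frac{\|u\|_{L^1(B_r)}}{r^{\nu+2}}\le C\Big(r^\gamma+\Big(\frac\mu r\Big)^{\gamma'}\Big),\qquad
\frac{\|u\|_{L^2(B_r)}}{r}\le C\Big(r^\gamma+\Big(\frac\mu r\Big)^{\gamma}\Big).
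\end{equation}

\textsc{Step III: an annulus with little energy.} Choose $R=10^i\mu^\theta$, with $0\le i\le k$, such that no $x_j$ lies in $B_{4R}\setminus B_{R/2}$. As $R\gg\mu$, the $L^{2^*}$-norm of $u$ on $B_{3R}\setminus B_R$ tends to zero. Let $\Gamma(x)=(1+|x|/R)^{-n-2s}$. Summing \eqref{morrey} over the radii $2^lR$, $l\ge0$, and using \eqref{gam}, we obtain
\begin{equation}\label{tails}
R^{-\nu-2}\int|u|\,\Gamma=o(\mu^{\sigma/2}),\qquad R^{-2s}\int u^2\,\Gamma=o(\mu^\sigma).
\end{equation}
For the second estimate we used $R^\sigma(\mu/R)^{2\gamma}=\mu^\sigma(\mu/R)^{2\gamma-\sigma}$.

Let $\zeta$ be a cutoff supported in $B_{3R}\setminus B_R$ and equal to $1$ on $B_{5R/2}\setminus B_{3R/2}$, and let $\psi=\zeta^{(n+2)/2}$. Testing the equation with $\psi^2u$ gives
\begin{align*}
\rho(\psi u)^2={}&\int u^2|\nabla\psi|^2+\iint u(x)u(y)\frac{(\psi(x)-\psi(y))^2}{|x-y|^{n+2s}}\,dx\,dy\\
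&+\int|u|^{p-1}(\psi u)^2+\int g\psi^2u .
\end{align*}
By the H\"older, Sobolev and Young inequalities, the first term is at most
\[
CR^{-2}\|\psi u\|_{2^*}^{\frac{2n}{n+2}}\|u\|_{L^1(B_{3R})}^{\frac4{n+2}}\le\tfrac14\|\nabla(\psi u)\|_2^2+CR^{-2\nu-4}\|u\|_{L^1(B_{3R})}^2 .
\]
The second term is at most $CR^{-2s}\int u^2\Gamma$. The third is $o(1)\|\nabla(\psi u)\|_2^2$, and the last is at most $CR\|\nabla(\psi u)\|_2$. By \eqref{tails},
\begin{equation}\label{ann}
\|\nabla(\psi u)\|_2^2=o(\mu^\sigma).
\end{equation}

\textsc{Step IV: the Pohozaev inequality.} Let $\chi$ be a cutoff supported in $B_{9R/4}$ and equal to $1$ on $B_{7R/4}$, and let $w=\chi u$. Since $\Omega$ is smooth and $R\to0$, Lemma \ref{poho} applies to $w$ with some $|x_0|\le CR$. Indeed, take $x_0=0$ if $B_{3R}\subset\Omega$, and otherwise move a distance $10R$ along the inner normal. Thus
\[
(1-s)[w]_s^2\le-\int(\chi g+h_\chi)\Lambda w,\qquad \|\Lambda w\|_2\le CR .
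\]
The term with $g$ is $O(R)=o(\mu^\sigma)$, because $\theta>\sigma$.

The first three terms of \eqref{cut} are supported where $\psi=1$. After an integration by parts, the first contributes $O(\|\psi u\|_{2^*}^{2^*})$. The other two contribute $O(\|\nabla(\psi u)\|_2^2)$. By \eqref{ann}, all three contributions are $o(\mu^\sigma)$.

For the commutator, write $u=\psi u+(1-\psi)u$. To the first part we apply \eqref{comm} and \eqref{ann}. For the second, the integrand in \eqref{comm0} vanishes when $|x-y|<R/4$, so on $B_{3R}$ the commutator is bounded by $CR^{-n-2s}\int|u|\Gamma$. Hence
\[
\|[A,\chi]u\|_{L^2(B_{3R})}=R^{1-2s}\,o(\mu^{\sigma/2}).
\]
The contribution of this term is $R^\sigma o(\mu^{\sigma/2})=o(\mu^\sigma)$, because $\theta\ge\frac12$.

We conclude that $[w]_s^2=o(\mu^\sigma)$. But the rescalings of $w$ converge a.e.\ to $V_1$, along a subsequence. Fatou's lemma then gives $\liminf\mu^{-\sigma}[w]_s^2\ge[V_1]_s^2>0$, a contradiction.
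\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
At the times when $\|u_t\|_2\le1$, \eqref{glob} and Proposition \ref{apriori} give a uniform bound for $\|u(t)\|_{q_0}$. Let $\tau$ be the corresponding time in (L). By \eqref{glob}, every interval of length $\tau/2$ that is far enough from $0$ contains such a time. So $u$ is bounded by (L), and Lemma \ref{soft}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $\lambda<\lambda_1$, \eqref{smooth} gives $\|e^{-t(\LL-\lambda)}\|_{L^\infty\to L^\infty}\le Ce^{-ct}$. Hence solutions with small data in $L^\infty$ decay, and the set of decaying data is open. Also $J(\alpha\varphi)<0$ for large $\alpha$. So the threshold solution $u$ is well defined and stays away from $0$ in $L^\infty$. It is a limit of global solutions, so $J(u(t))\ge0$ for all $t<T$.

If $T=\infty$, Theorem \ref{thmA} gives (1). If $T<\infty$, Lemma \ref{soft}(ii) gives (2). Finally, if $\Omega$ is star-shaped and $w$ is a bounded solution of \eqref{ell}, then Lemma \ref{poho} gives $(1-s)[w]_s^2\le\lambda\|w\|_2^2$. For $\lambda<(1-s)\lambda_{1,s}$ this forces $w=0$, a known fact \cite{Bi}, and excludes (1).
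\end{proof}

\section{Radial solutions}\label{sec4}

From now on $\Omega$ is a ball centered at $0$ and $n\ge7$. Thus $\nu>2>\sigma$ and $p<2$.

\subsection{Towers of bubbles}

For a radial function $u$ we set $\hat u(y)=e^{\nu y}u(e^y)$, $y\in\R$. Then
\[
\|\nabla u\|_2^2=\omega\int(\hat u'^2+\nu^2\hat u^2),\quad \|u\|_{2^*}^{2^*}=\omega\int|\hat u|^{2^*},\quad \|u\|_2^2=\omega\int\hat u^2e^{2y}.
\]
In particular $\|u\|_*:=\sup|x|^\nu|u|=\|\hat u\|_\infty\le C\|\nabla u\|_2$. The function $\Psi=\hat U=U(0)(2\cosh y)^{-\nu}$ solves
\begin{equation}\label{ode}
\Psi''-\nu^2\Psi+f(\Psi)=0,
\end{equation}
and $\hat Z=\Psi'$. The only solutions of \eqref{ode} in $H^1(\R)$ are $0$ and the translates of $\pm\Psi$. We call them \emph{profiles}.

For $k\ge0$ and $\iota\in\{\pm1\}^k$, let $\TT(\iota,\eta)$ be the set of radial $w\in H^1(\R^n)$ such that, for some positive scales,
\[
\Big\|w-\sum_{j=1}^k\iota_jU_{\mu_j}\Big\|_*<\eta,\qquad \mu_1<\eta,\qquad \mu_j/\mu_{j-1}<\eta .
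\]
These sets are open for $\|\cdot\|_*$. For small $\eta$ they are pairwise disjoint, since $\iota$ can be read from the excursions of $\hat w$.

Fix an odd $\zeta\in C_0^\infty(-1,1)$ with $\int\zeta\Psi'\ne0$. By the implicit function theorem, at the cost of replacing $\eta$ by $C\eta$, we can choose $y_j=\log\mu_j$ so that
\begin{equation}\label{orth}
\int\hat w(y)\,\zeta(y-y_j)\,dy=0 .
\end{equation}
This determines the scales uniquely, as $C^1$ functions of $w$, and we always make this choice. For $2\le j\le k$ we set
\[
\e_j=(\mu_j/\mu_{j-1})^\nu,\qquad\vartheta_j=\iota_j\iota_{j-1}.
\]
We also set $\e_1=\e_{k+1}=0$, $y_0=+\infty$ and $y_{k+1}=-\infty$.

\begin{lemma}\label{prof}
\textup{(i)} Let $u_m$ be radial solutions of \eqref{flow} on intervals $I_m\ni t_m$ of length $r_m^2\to0$. Suppose that $\rho(u_m)\le C$ and $\int_{I_m}\|\partial_tu_m\|_2^2\to0$. Then a subsequence of $\hat u_m(t_m,\log r_m+\cdot)$ converges locally uniformly to a profile.

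\textup{(ii)} Let $w_m\in\X$ be radial and bounded, with $w_m\rightharpoonup0$. Suppose that every locally uniform limit of translates of $\hat w_m$ is a profile. Then, along a subsequence, $w_m\in\TT(\iota,\eta_m)$ for some $\iota$ and $\eta_m\to0$.
\end{lemma}

\begin{proof}
(i) The functions $r_m^\nu u_m(r_mx,t_m+r_m^2\tau)$ are bounded in $\dot H^1$ on a time interval of length one, and their time derivatives tend to zero in $L^2$. They solve \eqref{flow} with $A$ and $\lambda$ multiplied by $r_m^\sigma$ and $r_m^2$. So, along a subsequence, they have the same weak limit at all times, and it solves $-\Delta V=f(V)$. Finally, weak convergence in $H^1(\R)$ implies locally uniform convergence.

(ii) If $\|\hat w_m\|_\infty\not\to0$, translate to a maximum point of $|\hat w_m|$ and subtract the limit profile. These points tend to $-\infty$. The squared $H^1(\R)$-norm drops by $\|\Psi\|_{H^1}^2+o(1)$, and the limits of translates of the remainder are again profiles. After finitely many steps, the remainder tends to zero uniformly.
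\end{proof}

\begin{lemma}\label{small}
There is $\e_0>0$ with the following property. If a radial solution is bounded in $\X$, and $|x|^\nu|u|\le\e_0$ in $B_{r_0}\times[t_0,T)$ for some $r_0>0$ and $t_0<T$, then it is bounded in $L^\infty$.
\end{lemma}

\begin{proof}
We have $|u|^{p-1}\le\e_0^{p-1}|x|^{-2}+C$. Test the equation with $|u|^{q-2}u$, where $q=2\cdot2^*$, and set $v=|u|^{q/2}$. The nonlocal term has the good sign. For small $\e_0$, Hardy's inequality gives
\[
\tfrac d{dt}\|v\|_2^2+c\|\nabla v\|_2^2\le C\|v\|_2^2 .
\]
Since $\|v\|_1$ is bounded, interpolation yields $\frac d{dt}\|v\|_2^2\le-\|v\|_2^2+C$. Now apply (L).
\end{proof}

\subsection{The motion of the scales}

We begin with an estimate at a fixed time. Let $\Psi_j=\Psi(\cdot-y_j)$ and $\Xi_j=\mu_j^\sigma+\e_j+\e_{j+1}$.

\begin{lemma}\label{fixed}
Given $k\ge1$ and $\delta>0$, there are $\eta,C>0$ such that the following holds. Let $w\in\TT(\iota,\eta)\cap H^2\cap L^\infty$, with $\iota\in\{\pm1\}^k$ and $\iota_j=1$. Put $g=-\LL w+f(w)$ in $\R^n$ and $\varrho=\hat w-\Psi_j$. Then
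\begin{multline*}
\Big|\|Z\|_2^{-2}\!\int gZ_{\mu_j}\,dx-\ca\mu_j^\sigma+\cb\vartheta_j\e_j-\cb\vartheta_{j+1}\e_{j+1}\Big|+\Big(\int|\varrho|\Psi_j\,dy\Big)^2\\
\le\delta\,\Xi_j+C\mu_j^2\|g\|_2^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Write $\mu=\mu_j$ and $\mathsf e_a(y)=e^{-a|y|}$. The symbol $o(\cdot)$ refers to $\eta\to0$.

\textsc{Step I: the equation.} The operator $(-\Delta)^{-1}A$ is a multiple of the Riesz potential of order $\sigma$. It maps $|x|^{-\nu}$ to a multiple of $|x|^{\sigma-\nu}$, because $\sigma<\nu<n$. Hence the transform $\phi$ of $(-\Delta)^{-1}Aw$ has the form $\phi=e^{\sigma y}(K*\hat w)$ with a fixed $K\in L^1(\R)$. In particular $|\phi|\le Ce^{\sigma y}$.

Set $G=e^{2y}\hat g$, so that $\|e^{-y}G\|_{L^2(\R)}=\omega^{-1/2}\|g\|_2$. The definition of $g$ reads
\begin{equation}\label{lin}
L(\varrho+\phi)=H:=\mathcal N-G-p\Psi_j^{p-1}\phi,\qquad L=-\partial_y^2+\nu^2-p\Psi_j^{p-1},
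\end{equation}
where $\mathcal N=f(\hat w)-\Psi_j^p-p\Psi_j^{p-1}\varrho$. Since $p<2$,
\begin{equation}\label{N}
|\mathcal N|\le C\min\{|\varrho|^p,\ \Psi_j^{p-2}\varrho^2\}.
\end{equation}

\textsc{Step II: a pointwise bound.} The equation $Lv=0$ has the solution $\Psi_j'$, and a second solution $\Phi$ growing like $e^{\nu|y-y_j|}$, which we normalize by the Wronskian. As $\varrho+\phi$ grows more slowly than $\Phi$, variation of constants gives
\[
\int H\Psi_j'=0,\qquad (\varrho+\phi)(y)=c\,\Psi_j'(y)+\Psi_j'(y)\int_{y_j}^y\Phi H+\Phi(y)\int_y^\infty\Psi_j'H .
\]
The last two terms are bounded by $C\,\mathsf e_\nu*|H|$. By \eqref{orth} and the parity of $\Psi$, we have $\int\varrho\,\zeta(\cdot-y_j)=0$. Therefore $|c|\le C\mu^\sigma+C(\mathsf e_\nu*|H|)(y_j)$, and so
\[
|\varrho|\le C\big(e^{\sigma y}+\mathsf e_\nu*|G|+\mathsf e_\nu*|\mathcal N|\big).
\]

Fix $\nu'<\nu$ with $p\nu'>\nu$; then $2\nu'>\nu$ and $\nu'>1$. Let $I_D=[y_{j+1}+D,\,y_{j-1}-D]$. If $D_0$ is large and $\eta$ is small, then $\varrho$ is as small as we like on $I_{D_0}$. By \eqref{N}, $|\mathcal N|\le\kappa|\varrho|+C\mathbf 1_{\R\setminus I_{D_0}}$ with $\kappa$ small. Put
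\[
E=\mathsf e_{\nu'}*|G|,\qquad S=e^{\sigma y}+E+e^{-\nu'(y_{j-1}-y)}+e^{-\nu'(y-y_{j+1})}.
\]
Then $|\varrho|\le C(D_0)S+C\kappa\,\mathsf e_\nu*|\varrho|$ and $\mathsf e_\nu*S\le CS$, where $C$ does not depend on $D_0$. Since $\varrho$ is bounded, we can iterate, and we get
\begin{equation}\label{pw}
|\varrho|\le C\min\{1,S\}.
\end{equation}
By Young's inequality, $\|e^{-y}E\|_2\le C\|g\|_2$. It follows that
\[
\int|\varrho|\Psi_j\le C\big(\mu^\sigma+\mu\|g\|_2+\e_j^{\nu'/\nu}+\e_{j+1}^{\nu'/\nu}\big),
\]
which gives the bound for the second term in the statement.

\textsc{Step III: the projection.} From $\int H\Psi_j'=0$ we get
\[
\int gZ_\mu\,dx=\omega\int G\Psi_j'=\omega\int\mathcal N\Psi_j'-\omega p\int\Psi_j^{p-1}\Psi_j'\phi .
\]
By dominated convergence and $-\Delta Z=pU^{p-1}Z$, the last term, with its sign, equals
\[
\mu^\sigma\Big(-\int Z\,AU\,dx+o(1)\Big)=\mu^\sigma\big((1-s)[U]_s^2+o(1)\big).
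\]

Fix $p'\in(1,p]$ with $p'\sigma<\nu$. By \eqref{N} and \eqref{pw},
\[
|\mathcal N|\le C\big(e^{p'\sigma y}+\Psi_j^{p-2}E^2+e^{-p\nu'(y_{j-1}-y)}+e^{-p\nu'(y-y_{j+1})}\big).
\]
Since $|\Psi_j'|\le\nu\Psi_j$ and $\Psi_j^{p-1}\le C\mu^2e^{-2y}$, we obtain for every $D$
\[
\int_{I_D}|\mathcal N\Psi_j'|\le C\mu^{p'\sigma}+C\mu^2\|g\|_2^2+Ce^{-(p\nu'-\nu)D}(\e_j+\e_{j+1}).
\]
Next fix $D$. The function $\mathcal N(y_{j-1}+z)$ is bounded and tends to $\iota_{j-1}\Psi(z)^p$. Moreover $\e_j^{-1}\Psi_j'(y_{j-1}+z)$ tends to $-\nu U(0)e^{-\nu z}$, and is bounded by a multiple of $e^{-\nu z}$. Hence
\[
\int_{y_{j-1}-D}^\infty\mathcal N\Psi_j'=\e_j\Big(-\vartheta_j\,\nu U(0)\int_{-D}^\infty\Psi^pe^{-\nu z}\,dz+o(1)\Big).
\]
Letting $y\to-\infty$ in $\Psi=\frac1{2\nu}\mathsf e_\nu*\Psi^p$ shows that $\int_\R\Psi^pe^{-\nu z}dz=2\nu U(0)$. The region $y\le y_{j+1}+D$ gives the same expression with $\e_{j+1}$, $\vartheta_{j+1}$ and the opposite sign. We conclude by choosing first $D$ large and then $\eta$ small.
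\end{proof}

In what follows, a cutoff is a radial function $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $0$.

\begin{proposition}\label{mod}
Given $k\ge1$ and $\delta>0$, there is $\eta>0$ with the following property. Let $\chi$ be a cutoff and $\iota\in\{\pm1\}^k$. Let $u$ be a radial solution on an interval $I$, with $\rho(u)\le M$ and $\chi u\in\TT(\iota,\eta)$ on $I$. Suppose that $\int_I(1+\|u_t\|_2^2)\,dt$ is smaller than a constant depending only on $k,\delta,M,\chi$ and the equation. Then there are locally absolutely continuous functions $m_j^\pm$ such that $|m_j^\pm/\mu_j-1|\le\delta$ and, a.e.\ in $I$,
\begin{equation}\label{odes}
\pm\big(m_j^\pm\dot m_j^\pm+\ca\mu_j^\sigma-\cb\vartheta_j\e_j\big)\le\delta(\mu_j^\sigma+\e_j).
\end{equation}
\end{proposition}

\begin{proof}
Let $w=\chi u$ and $\mathsf h=1+\|u_t\|_2^2$. By \eqref{cut}, $w_t=g+h$ in $\R^n$, with $g=-\LL w+f(w)$ and $h=\lambda w+h_\chi$. By \eqref{comm} and the bound on $\|u\|_*$, we have $\|h\|_2\le C$. Hence $w\in H^2$ for a.e.\ $t$, and $\|g\|_2^2+\|w_t\|_2^2\le C\mathsf h$.

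Fix $j$, assume $\iota_j=1$ (otherwise change the sign of $u$), and write $\mu=\mu_j$. The function $h_\chi$ is bounded near the origin, and $|Z_\mu|\le C\mu^\nu|x|^{-2\nu}$. So $|\int h_\chi Z_\mu|\le C\mu^\nu$. Since $\nu>2$, also $|\int wZ_\mu|\le C\mu^2$. Thus $|\int hZ_\mu|\le C\mu^2$. Differentiating \eqref{orth} gives $|\dot\mu|\le C\|w_t\|_2$.

Define a corrected scale $m_j$ by
\[
\frac{\|Z\|_2^2}{\nu-2}\,m_j^{2-\nu}=\frac{\|Z\|_2^2}{\nu-2}\,\mu^{2-\nu}+\mu^{-\nu}\int(w-U_\mu)Z_\mu\,dx .
\]
The integral equals $\omega\int\varrho\,\Psi_j'e^{2y}dy$, and $|\Psi_j'|e^{2y}\le C\mu^2e^{-(\nu-2)|y-y_j|}$. It is therefore $o(\mu^2)$ as $\eta\to0$, and $m_j/\mu\to1$. Now differentiate in time. Since $\partial_\mu U_\mu=-Z_\mu/\mu$, two terms cancel, and we are left with
\[
-\|Z\|_2^2\Big(\frac\mu{m_j}\Big)^\nu m_j\dot m_j=\int w_tZ_\mu\,dx-\omega\frac{\dot\mu}\mu\int\varrho\,(\nu\Psi_j'+\Psi_j'')\,e^{2y}\,dy .
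\]
As $y\to+\infty$, $\nu\Psi'+\Psi''=O(e^{-(\nu+2)y})$. Thus $|\nu\Psi_j'+\Psi_j''|e^{2y}\le C\mu^2\Psi_j$, and the last term is at most $C\mu^2\mathsf h+(\int|\varrho|\Psi_j)^2$ in absolute value. By Lemma \ref{fixed}, for any $\delta'>0$ and $\eta$ small,
\begin{equation}\label{two}
\big|m_j\dot m_j+\ca\mu_j^\sigma-\cb\vartheta_j\e_j+\cb\vartheta_{j+1}\e_{j+1}\big|\le\delta'\,\Xi_j+C\mu_j^2\mathsf h .
\end{equation}

It remains to remove $\e_{j+1}$ and $\mathsf h$. Let $Y^\pm=\sum_{i\ge j}c_im_i^2$, where $c_j=1$ and $c_i=2^{\mp\vartheta_i}c_{i-1}$. Then $Y^\pm/\mu_j^2\to1$ as $\eta\to0$. When we add the relations \eqref{two} to compute $\frac12\dot Y^\pm$, the coefficient of $\e_i$ for $i>j$ is $\cb\vartheta_i(c_i-c_{i-1})$. It has the sign $\mp$ and absorbs the errors $\delta'\e_i$. Also $\mu_i^\sigma=o(\mu_j^\sigma)$ for $i>j$. For small $\delta'$ and $\eta$, therefore,
\[
\pm\big(\tfrac12\dot Y^\pm+\ca\mu_j^\sigma-\cb\vartheta_j\e_j\big)\le\tfrac\delta2(\mu_j^\sigma+\e_j)+C_1Y^\pm\mathsf h .
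\]
We take $(m_j^\pm)^2=Y^\pm\exp\big(\mp2C_1\int_{\inf I}^t\mathsf h\big)$. The exponential is as close to $1$ as we need.
\end{proof}

In particular, if $\delta$ is small, then
\begin{equation}\label{outer}
\tfrac d{dt}(m_1^+)^{2s}\le-2s\ca+C\delta\le-s\ca,\qquad \tfrac d{dt}(m_1^-)^{2s}\ge-2s\ca-C\delta .
\end{equation}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thmC}]
The energy is bounded, so $\int_0^T\|u_t\|_2^2<\infty$.

\textsc{Case I: $T=\infty$.} By Lemmas \ref{soft}(i) and \ref{small}, it suffices to exclude that $|\hat u(t_m,\log r_m)|>\e_0$ for some $t_m\to\infty$ and $r_m\to0$. Suppose that this happens. We may assume $u(t_m)\rightharpoonup u^*$. Then $u(t_m')\rightharpoonup u^*$ for any $t_m'\in[t_m,t_m+1]$.

Since $\hat u^*(y)\to0$ as $y\to-\infty$, Lemma \ref{prof} applies to $u(t_m')-u^*$. So, for some $\eta_m\to0$, the function $u(t)-u^*$ lies in $\bigcup_\iota\TT(\iota,\eta_m)$ for all $t\in[t_m,t_m+1]$. By connectedness, $\iota$ does not depend on $t$. Its length $k$ is bounded and at least $1$, so we may assume that $\iota$ does not depend on $m$.

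Take $\eta$ from Proposition \ref{mod}, and a cutoff with $\|\chi u^*\|_*<\eta/2$. For large $m$, the proposition applies on $[t_m,t_m+\tau]$, with a fixed $\tau>0$. By \eqref{outer}, $m_1^+(t_m)^{2s}\ge s\ca\tau$. This is impossible, since $\mu_1(t_m)\to0$.

\textsc{Case II: $T<\infty$.} Now $u(t)$ converges in $L^2$, and weakly in $\X$, to some $u^*$. Lemma \ref{prof} and connectedness show, as above, that $u(t)-u^*\in\TT(\iota,\eta(t))$ for a fixed $\iota\in\{\pm1\}^k$, with $\eta(t)\to0$. By Lemma \ref{small}, $k\ge1$. For each $\delta$, Proposition \ref{mod} applies near $T$ with a suitable cutoff. Near $T$ the scales $\mu_j$ do not depend on the cutoff, and they tend to zero.

Integrating \eqref{outer} up to $T$ and letting $\delta\to0$, we find $\mu_1\sim\ell_1$. Suppose inductively that $\mu_{j-1}\sim\ell_{j-1}$. Then
\[
\cb\e_j=\ca\mu_j^\sigma(\mu_j/\ell_j)^{\nu-\sigma}(1+o(1)).
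\]
If $\vartheta_j=-1$, then \eqref{odes} gives $\frac d{dt}(m_j^+)^{2s}\le-s\ca$. Hence $\mu_j^{2s}\ge c(T-t)$, which contradicts $\mu_j=o(\mu_1)$. So $\vartheta_j=1$.

Fix a small $\kappa>0$ and take $\delta\ll\kappa$. Near $T$, \eqref{odes} shows that $\dot m_j^->0$ a.e.\ on the set where $m_j^->(1+\kappa/2)\ell_j$. Since $\ell_j$ decreases, if $m_j^-\ge(1+\kappa)\ell_j$ at some time, then $m_j^-$ increases up to $T$. This contradicts $\mu_j\to0$.

Similarly, $\frac d{dt}(m_j^+)^{2s}\le-c_\kappa<0$ a.e.\ on the set where $m_j^+<(1-\kappa/2)\ell_j$. On the other hand $\frac d{dt}\ell_j^{2s}\to0$, because $\beta>1$. So if $m_j^+\le(1-\kappa)\ell_j$ at some time near $T$, this inequality persists, and $(m_j^+)^{2s}\ge c_\kappa(T-t)$. This again contradicts $\mu_j=o(\mu_1)$. Hence $\mu_j\sim\ell_j$, and the decomposition in (2) is proved.

It remains to study $Q(t)=\ell_k(t)^\nu\|u(t)\|_\infty$. Evaluating the decomposition at $|x|=\e\ell_k$ with $\e$ small gives $\liminf Q\ge U(0)$. The remainder in the decomposition tends to zero in $L^{2^*}$, since its transform is bounded in $L^2(\R)$ and tends to zero uniformly. Also $u^*\in L^{2^*}$. So by \eqref{smooth}, as $t\to T$ and $\tau\to0$,
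\[
\|e^{-\tau\LL}u(t-\tau)\|_\infty\le(U(0)+o(1))\,\ell_k(t)^{-\nu}+o(\tau^{-\nu/2}).
\]
If $Q$ were unbounded, we could choose $t_m\to T$ with $Q(t_m)=\sup_{[0,t_m]}Q\to\infty$. Then $M_m=\|u(t_m)\|_\infty$ bounds $u$ on $[0,t_m]$, and \eqref{duh} with $\tau=\e M_m^{1-p}$ gives $M_m\le o(M_m)+C\e M_m$, which is false for small $\e$. So $Q$ is bounded, and \eqref{duh} with $\tau=\e\ell_k^2$ gives $\limsup Q\le U(0)+C\e$.
\end{proof}

\subsection{Towers of every height}

Fix $k\ge1$ and a cutoff $\chi$, and let $\iota=(1,\dots,1)$. We shall choose, in this order, small numbers $\delta$, $\eta$ and $\epsilon$. Below, $o(1)$ refers to $\epsilon\to0$, and $C$ does not depend on these three numbers.

For radial $u\in\X$ let $d(u)=\inf\{\eta':u\in\TT(\iota,\eta')\}$. On the set $\{d<3\eta\}$ we define the continuous functions
\[
H_j=\max_{|y-y_j|\le1}\frac{\hat u(y)}{\Psi(0)}-1\quad(1\le j\le k),\qquad \Theta_j=\log\frac{\mu_j}{c_*\mu_{j-1}^\beta}\quad(2\le j\le k),
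\]
together with $F=(H,\Theta)\in\R^{2k-1}$ and $N=\max\{d/\eta,|\Theta_2|,\dots,|\Theta_k|\}$. Note that $\cb\e_j=\ca\mu_j^\sigma e^{(\nu-\sigma)\Theta_j}$.

Let $\mathcal Q$ be the box of all $\xi=(\alpha,\theta)\in\R^k\times\R^{k-1}$ with $|\alpha_j-1|\le\eta/\Psi(0)$ and $|\theta_j|\le1$. Let $u_\xi$ be the solution with datum
\[
\chi\sum_{j=1}^k\alpha_jU_{l_j},\qquad l_1=\epsilon,\quad l_j=c_*e^{\theta_j}l_{j-1}^\beta .
\]
With $\mathcal E=\frac1n\|\nabla U\|_2^2$, we have, uniformly in $\mathcal Q$,
\begin{equation}\label{init}
\begin{gathered}
F(u_\xi(0))=(\alpha-1,\theta)+o(1),\qquad N(u_\xi(0))\le1+o(1),\\
J(u_\xi(0))\le k\mathcal E-c|\alpha-1|^2+o(1).
\end{gathered}
\end{equation}

\begin{lemma}\label{trap}
Suppose that $N(u_\xi(t))\le2$ on $[0,t_1]$. Then $\rho(u_\xi)\le C$ on $[0,t_1]$ and $t_1\le C\epsilon^{2s}$. If in addition $F(u_\xi(t_1))=0$, then $\xi\notin\partial\mathcal Q$ and $N(u_\xi(t))\le\frac12$ on $[0,t_1]$.
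\end{lemma}

\begin{proof}
Write $u=u_\xi$ and $P(z)=\frac{\nu^2}2z^2-\frac1{2^*}|z|^{2^*}$. Then $P>0$ for $0<|z|<\Psi(0)$. Since $\Psi'^2=2P(\Psi)$, we have $\mathcal E=2\omega\int_0^{\Psi(0)}\sqrt{2P}$. Moreover
\begin{equation}\label{MM}
J(u)\ge\omega\int\big(\tfrac12\hat u'^2+P(\hat u)\big)\,dy-\tfrac{|\lambda|}2\|u\|_2^2,\qquad \tfrac12\hat u'^2+P_+(\hat u)\ge|\hat u'|\sqrt{2P_+(\hat u)} .
\end{equation}
When $d(u)\le2\eta$, we have $\|u\|_2\le C\eta$. Also $P(\hat u)\ge-C\eta$ on the intervals $|y-y_j|\le1$, and $P(\hat u)\ge c\,\hat u^2$ outside them. The function $\hat u$ rises $k$ times from below $C\eta$ to above $\Psi(0)-C\eta$, and returns. So \eqref{MM} and \eqref{init} give $\rho(u)\le C$ and $J(u)\ge k\mathcal E-C\eta$. In particular $\int_0^{t_1}\|u_t\|_2^2\le C\eta$.

For small $\eta$, Proposition \ref{mod} thus applies on $[0,\min\{t_1,\eta\}]$. By \eqref{outer}, $t_1\le C\epsilon^{2s}$ and $\mu_1\le2\epsilon$. Consequently $\|u(t)\|_2=o(1)$ and $\mu_j/\mu_{j-1}=o(1)$ on $[0,t_1]$.

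Now suppose that $F(u(t_1))=0$. Let $X=\log m_j^--\beta\log m_{j-1}^+-\log c_*$, so that $X=\Theta_j+O(\delta)$. By \eqref{odes},
\[
\dot X\ge\mu_j^{-2s}\big(\ca e^{(\nu-\sigma)\Theta_j}-\ca-C\delta\big)-C\mu_{j-1}^{-2s},
\]
which is positive where $\Theta_j\ge\frac14$. So if $\Theta_j\ge\frac12$ at some time, then $\Theta_j(t_1)>0$, contrary to our assumption. Exchanging $+$ and $-$, we exclude $\Theta_j\le-\frac12$ in the same way. Hence $|\Theta_j|<\frac12$ on $[0,t_1]$.

At time $t_1$ all the $H_j$ vanish. So $P(\hat u)\ge0$ everywhere, and $\hat u$ reaches the value $\Psi(0)$ near each $y_j$. The gaps $y_{j-1}-y_j$ diverge and $\hat u$ is bounded in $L^2(\R)$, so $\min|\hat u|=o(1)$ in each gap. Now \eqref{MM} gives $J(u(t_1))\ge k\mathcal E-o(1)$. By \eqref{init},
\[
\alpha=1+o(1),\qquad\int_0^{t_1}\|u_t\|_2^2=o(1).
\]
In particular $\xi\notin\partial\mathcal Q$.

Finally, we claim that $d(u(t))=o(1)$ uniformly on $[0,t_1]$. Take sequences $\epsilon\to0$, $t\in[0,t_1]$ and $r\to0$. If $t\ge r^2$, the limits of $\hat u(t,\log r+\cdot)$ are profiles by Lemma \ref{prof}(i). If $t<r^2$, then $\|u(t)-u(0)\|_2=o(r)$, so they are the same as for the datum, and are again profiles. By Lemma \ref{prof}(ii), $u(t)\in\TT(\iota',o(1))$ for some $\iota'$. Since $u(t)\in\TT(\iota,3\eta)$, we have $\iota'=\iota$, and the claim follows.
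\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Suppose that, for every $\xi\in\mathcal Q$, the function
\[
t\mapsto t+\max_{[0,t]}N(u_\xi)
\]
reaches the value $2$ at a time $\tau(\xi)$ before the blow-up time. This function is strictly increasing, so $\tau$ is continuous.

By Lemma \ref{trap}, $\tau(\xi)=o(1)$, and so $N(u_\xi)>1$ somewhere in $[0,\tau(\xi)]$. By the same lemma, $F(u_\xi(\tau(\xi)))\neq0$ for all $\xi\in\mathcal Q$, and $F(u_\xi(t))\ne0$ for $\xi\in\partial\mathcal Q$ and $0\le t\le\tau(\xi)$. But, by \eqref{init}, the map $\xi\mapsto F(u_\xi(0))$ has Brouwer degree one. This contradicts the homotopy invariance of the degree.

Hence there is $\xi$ with $N(u_\xi)<2$ on the whole interval of existence. By Lemma \ref{trap}, this nonnegative solution is bounded in $\X$ and $T<\infty$. Theorem \ref{thmC}(2) therefore applies, with some number $k'\ge1$ of bubbles. Since $d(u_\xi)<2\eta$, each of these bubbles lies at one of the scales $\mu_j(t)$, up to a bounded factor. Since $|\Theta_j|<2$, all the $k$ scales $\mu_j(t)$ then tend to zero. Counting the excursions of $\hat u_\xi$, we conclude that $k'=k$.
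\end{proof}

\end{document}
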